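\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=\alph*)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ff}{\mathfrak{f}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title{Torsion points on CM elliptic curves and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

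\begin{abstract}
Fix an imaginary quadratic order $\OO$ and positive integers $M \mid N$. Bourdon and Clark computed the least degree of an $\OO$-CM point on the modular curve $X(M,N)$, both with and without the CM field in the ground field. We give a short proof of their theorems, starting from the main theorem of complex multiplication. A CM point is described by a binary quadratic form $[A,B,C]$. Its degree over the CM field depends only on $d = \gcd(A,N/M)$, and its field of moduli fails to contain the CM field exactly when $M \leq 2$ and $Md \mid B$. Minimizing over forms gives closed formulas for all orders and all levels, and corrects one of the explicit $2$-primary values in the original paper.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $K$ be an imaginary quadratic field, and let $\OO \subset K$ be the order of conductor $\ff$ and discriminant $\Delta = \ff^2 \Delta_K$. An elliptic curve over a number field is \textbf{$\OO$-CM} if its ring of endomorphisms over $\overline{\Q}$ is isomorphic to $\OO$. Its $j$-invariant generates over $K$ the ring class field $K(\ff)$. Over $\Q$ it generates a field $\Q(\ff)$ that is determined by $\OO$ up to isomorphism.

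In which degrees can an $\OO$-CM elliptic curve have a rational subgroup $\Z/M\Z \times \Z/N\Z$, where $M \mid N$? This is a question about CM points on the modular curve $X(M,N)$. Earlier results on torsion and isogenies of CM elliptic curves are due to Olson \cite{Olson}, Silverberg \cite{Silverberg}, Parish \cite{Parish}, Kwon \cite{Kwon} and Bourdon--Clark--Stankewicz \cite{BCS}, among others. Bourdon and Clark settled the case $M = 1$ over $K(\ff)$ in \cite{BCI}. In \cite{BCII} they found the least degree for all $M \mid N$, over both $K(\ff)$ and $\Q(\ff)$. The purpose of this paper is to give a simpler proof of the main results of \cite{BCII}, namely its Theorems 1.1--1.4 together with the explicit values of the degrees.

\medskip
To state the results, put
\[ \psi(n) \coloneqq n \prod_{\ell \mid n} \left( 1 - \leg{\Delta}{\ell} \frac{1}{\ell} \right), \]
where $\ell$ always denotes a prime. Let $w = \# \OO^{\times}$, and let $w_N$ be the order of the image of $\OO^{\times}$ in $(\OO/N\OO)^{\times}$. Thus $w_1 = 1$, $w_2 = w/2$, and $w_N = w$ for $N \geq 3$. Finally, put
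\[ \delta \coloneqq \text{the largest divisor $n$ of $N/M$ such that $\Delta$ is a square modulo $4n$}. \]
The prime factorization of $\delta$ is given in (\ref{DELTAEQ}). We call the two triples $(\Delta,M,N) = (-4,1,2)$ and $(-3,1,3)$ \textbf{exceptional}.

The first result is \cite[Thms. 1.1 and 4.1]{BCII} in closed form.

\begin{thm}
\label{KTHM}
Put $T(\OO,M,N) \coloneqq 1$ if $(\Delta,M,N)$ is exceptional, and otherwise put
\[ T(\OO,M,N) \coloneqq \frac{\varphi(N) \, \psi(N/\delta)}{w_N}. \]
This is a positive integer. Its positive multiples are precisely the degrees of the finite extensions $F/K(\ff)$ over which some $\OO$-CM elliptic curve $E_{/F}$ has $\Z/M\Z \times \Z/N\Z \hookrightarrow E(F)$.
\end{thm}

Now drop the requirement that $F$ contain $K$, and let $T^{\circ}(\OO,M,N)$ be the least possible value of $[F:\Q(\ff)]$. It is determined by the same integer $\delta$.

\begin{thm}
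\label{QTHM}
We have $T^{\circ}(\OO,M,N) = T(\OO,M,N)$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] $M \leq 2$ and $4\delta \mid \Delta$;
\item[(ii)] $M = 1$, $4 \nmid \delta$ and $\delta \mid 2\Delta$.
\end{enumerate}
If neither holds, then $T^{\circ}(\OO,M,N) = 2 \cdot T(\OO,M,N)$.
\end{thm}

Bourdon and Clark express $T^{\circ}$ in two steps: they describe the prime power case by means of isogenies, and then combine the primes. Both steps follow quickly from Theorem \ref{QTHM}. The first is \cite[Thm. 1.2]{BCII}.

\begin{thm}
\label{ISOGTHM}
Fix a prime $\ell$ and $b \in \Z^+$. Let $m_{\Q}$ (resp. $m_K$) be the supremum of the $k \geq 0$ for which some $\OO$-CM elliptic curve over $\Q(\ff)$ (resp. $K(\ff)$) has a cyclic $\ell^k$-isogeny rational over that field. Then
\[ T^{\circ}(\OO,1,\ell^b) = \begin{cases} T(\OO,1,\ell^b) & \text{if $b \leq m_{\Q}$ or $m_{\Q} = m_K$,} \\ 2 \cdot T(\OO,1,\ell^b) & \text{otherwise.} \end{cases} \]
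The second case occurs only if $\ell^b > 2$, and $m_{\Q} < m_K < \infty$ occurs only if $\ell = 2$.
\end{thm}
\noindent
We compute $m_{\Q}$ and $m_K$ in Proposition \ref{ISOGPROP}. The second step is \cite[Thms. 1.3 and 1.4]{BCII}.

\begin{thm}
\label{LOCALTHM}
Write $M = \prod_i \ell_i^{a_i}$ and $N = \prod_i \ell_i^{b_i}$ with distinct primes $\ell_i$. Then $T^{\circ}(\OO,M,N) = T(\OO,M,N)$ iff $T^{\circ}(\OO,\ell_i^{a_i},\ell_i^{b_i}) = T(\OO,\ell_i^{a_i},\ell_i^{b_i})$ for every $i$. When $M \geq 2$, these conditions force $M = 2$ and $2 \mid \Delta$.
\end{thm}

The proof in \cite{BCII} works one prime at a time. Over $K(\ff)$ it has five cases, which use ray class fields, the isogeny to a curve with CM by the maximal order, and the orbit computations of \cite{BCI}. Over $\Q(\ff)$ it uses Kwon's classification of isogenies, a generalization of that classification, and the theory of real ideals and real elliptic curves. A second approach, due to Clark \cite{Clark} and Clark--Saia \cite{CS}, yields more, including the residue fields and the number of all CM points on $X_0(M,N)$. It requires the action of complex conjugation on isogeny volcanoes, an enumeration of paths, and a study of composita of ring class fields, with $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$ treated separately.

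We keep the starting point of \cite{BCI} and \cite{BCII}, which is that degrees over $K(\ff)$ are sizes of orbits of $(\OO/N\OO)^{\times}/\OO^{\times}$. We then choose a basis of the period lattice in which the given point of order $N$ is $1/N$. This choice produces a form $[A,B,C]$, and a few linear congruences in $A$, $B$, $C$ give both the degree and the answer to whether $K$ lies in the field of moduli (Theorem \ref{KEYTHM}). The congruences are the same at every level and for every splitting behavior. What remains is to minimize over forms, and four explicit families of forms suffice. The only results we quote are the textbook facts in \S \ref{CMSECTION}. The auxiliary theorems of \cite{BCII} on the dual isogeny and on isogenies over larger fields are not needed, and we do not reprove them.

Describing CM points with level structure by forms is classical. The case $N \mid A$ is that of Heegner points \cite{GKZ}, and the case $\gcd(A,N) = 1$ appears in the work of Chen--Yui \cite{CY}; see also \cite{CMS}. Theorem \ref{KEYTHM}a) is a computation of the same kind for arbitrary $A$. Matrices for complex conjugation on CM torsion are used in \cite{BCS} and \cite{LR}, and the condition in Theorem \ref{KEYTHM}b) takes over the role of the real ideals in \cite{Kwon}.

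Theorem \ref{QTHM} disagrees with \cite[Thm. 8.5e)]{BCII} about $T^{\circ}(\OO,2,2^b)$ when $b \geq 2$, $\Delta < -4$ and $\Delta \equiv 12 \pmod{16}$. In \S \ref{EXSECTION} we confirm our value for $\Delta = -20$ and $b = 2$ by an independent calculation. The statements of \cite[Thms. 1.1--1.4]{BCII} are not affected.

\section{Background}
\noindent
Number fields are regarded as subfields of $\overline{\Q} \subset \C$, and $\gg_F$ is the absolute Galois group of $F$.

\subsection{Two elementary lemmas}
The ring $\OO/\ell\OO$ is $\F_{\ell} \times \F_{\ell}$, $\F_{\ell}[X]/(X^2)$ or $\F_{\ell^2}$ according as $\leg{\Delta}{\ell}$ is $1$, $0$ or $-1$. Hence
\begin{equation}
\label{CARTANEQ}
\# (\OO/n\OO)^{\times} = \varphi(n) \psi(n).
\end{equation}

\begin{lemma}
\label{PSILEMMA}
If $n \mid n'$, then $\psi(n) \mid \psi(n')$. If moreover $n \neq n'$ and $\psi(n) = \psi(n')$, then $n' = 2n$ and $\Delta$ is odd.
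\end{lemma}
\begin{proof}
The ratio $\psi(\ell n)/\psi(n)$ is $\ell$ if $\ell \mid n$, and is $\ell - \leg{\Delta}{\ell}$ if $\ell \nmid n$. So it is a positive integer, and it equals $1$ only if $\ell = 2$, $n$ is odd and $\leg{\Delta}{2} = 1$.
\end{proof}
\noindent
For a prime $\ell$, put
\[ e_{\ell} \coloneqq \begin{cases} \infty & \text{if $\ell$ splits in $K$,} \\ 2\ord_{\ell}(\ff) + 1 & \text{if $\ell$ ramifies in $K$,} \\ 2\ord_{\ell}(\ff) & \text{if $\ell$ is inert in $K$.} \end{cases} \]
The following lemma is well known; compare \cite[\S 7.4]{BCI}.

\begin{lemma}
\label{SQUARELEMMA}
The discriminant $\Delta$ is a square modulo $4n$ iff $\ord_{\ell}(n) \leq e_{\ell}$ for all $\ell$. In particular,
\begin{equation}
\label{DELTAEQ}
\ord_{\ell}(\delta) = \min(\ord_{\ell}(N/M), e_{\ell}).
\end{equation}
\end{lemma}
\begin{proof}
As $\Delta$ is a square modulo $4$, the Chinese Remainder Theorem reduces us to $n = \ell^k$. We use induction on $\ord_{\ell}(\ff)$. Suppose $\ell \nmid \ff$. In the split, ramified and inert cases respectively, $\Delta$ is a unit square, a uniformizer or a unit nonsquare in $\Z_{\ell}$ if $\ell$ is odd. If $\ell = 2$, it is respectively $1$ modulo $8$, $8$ or $12$ modulo $16$, or $5$ modulo $8$. Either way, the supremum of the admissible $k$ is $\infty$, $1$ or $0$.

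Suppose $\ell \mid \ff$. For $k \geq 0$, the congruence $B^2 \equiv \Delta \pmod{4\ell^{k+2}}$ holds iff $\ell \mid B$ and $(B/\ell)^2 \equiv \Delta/\ell^2 \pmod{4\ell^k}$. So the supremum for $\Delta$ is $2$ more than that for $\Delta/\ell^2$.
\end{proof}

\subsection{Complex multiplication}
\label{CMSECTION}
We use the following standard facts.
\begin{enumerate}
\item[(CM1)] Let $\tau$ be a nonreal root of $AX^2+BX+C$, where $A,B,C \in \Z$ and $\gcd(A,B,C) = 1$. Then the multiplier ring of the lattice $\Z + \Z\tau$ is $\Z + \Z A\tau$, the order of discriminant $B^2-4AC$, and the lattice is invertible over this order \cite[Prop. 7.4, Lemma 7.5]{Cox}.
\item[(CM2)] If $E$ is $\OO$-CM and $j = j(E)$, then $K(j) = K(\ff)$ and $[\Q(j):\Q] = [K(j):K]$ \cite[Thm. 5.7]{Shimura}, \cite[Thm. 11.1]{Cox}. In particular $K \not\subset \Q(j)$.
\item[(CM3)] For $\alpha \in \OO$ and $\sigma \in \Aut \C$, the conjugate by $\sigma$ of the endomorphism $\alpha$ of $E$ is the endomorphism $\sigma(\alpha)$ of $E^{\sigma}$ \cite[Thm. II.2.2a)]{Silverman}.
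\item[(CM4)] (Main theorem of complex multiplication \cite[Thm. 5.4]{Shimura}.) Let $\Lambda \subset K$ be a lattice and $\xi: \C/\Lambda \ra E(\C)$ an isomorphism. Let $s$ be an id\`ele of $K$, and let $\sigma \in \Aut(\C/K)$ restrict to the Artin symbol of $s$ on $K^{\mathrm{ab}}$. Then there is an isomorphism $\xi': \C/s^{-1}\Lambda \ra E^{\sigma}(\C)$ with $\xi(z)^{\sigma} = \xi'(s^{-1}z)$ for all $z \in K/\Lambda$.
\end{enumerate}

\subsection{Galois representations}
Let $E$ be an $\OO$-CM elliptic curve defined over $\Q(j)$, where $j = j(E)$, and let $\rho: \gg_{\Q(j)} \ra \Aut E[N]$ be its mod $N$ Galois representation. By (CM1), $E[N]$ is an invertible module over the finite ring $\OO/N\OO$, hence is free of rank one. Its $\OO$-linear automorphisms therefore form the \textbf{Cartan subgroup}
\[ \CC \coloneqq (\OO/N\OO)^{\times}. \]
Let $U \subset \CC$ be the image of $\Aut E = \OO^{\times}$, so $\# U = w_N$. We call $g \in \Aut E[N]$ \textbf{antilinear} if $g\alpha = \overline{\alpha}g$ for all $\alpha \in \OO$. Part a) of the next lemma is due to Stevenhagen \cite{Stevenhagen}; see also \cite{BCI} and \cite{LR}.

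\begin{lemma}
\label{IMAGELEMMA}
\leavevmode
\begin{enumerate}
\item We have $U \rho(\gg_{K(j)}) = \CC$.
\item The set $U \rho(\gg_{\Q(j)} \setminus \gg_{K(j)})$ is the set of all antilinear automorphisms of $E[N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) The inclusion $\subset$ follows from (CM3). Given $u \in \CC$, lift $u^{-1}$ to $s \in (\OO \otimes \widehat{\Z})^{\times}$ and apply (CM4). Since $s^{-1}\Lambda = \Lambda$, the automorphism $\sigma$ fixes $j$. Thus $E^{\sigma} = E$ and $\xi' = \xi \circ \zeta$ for some $\zeta \in \OO^{\times}$, which gives $\rho(\sigma) = \zeta u$. \\
b) By (CM2) there is $\sigma_0 \in \gg_{\Q(j)} \setminus \gg_{K(j)}$, and by a) the set in question is $\CC \rho(\sigma_0)$. By (CM3), $\rho(\sigma_0)$ is antilinear. The quotient of any two antilinear automorphisms lies in $\CC$.
\end{proof}

\subsection{Fields of moduli}
A \textbf{level structure} $D$ on $E$ will mean either an ordered pair of points of $E[N]$ or a subgroup of $E[N]$. The \textbf{field of moduli} $\Q(x)$ of $x = (E,D)$ is the fixed field of the group of all $\sigma \in \gg_{\Q}$ such that $x^{\sigma} \cong x$ over $\overline{\Q}$. Thus
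\begin{equation}
\label{MODULIEQ}
\gg_{\Q(x)} = \{ \sigma \in \gg_{\Q(j)} \mid \rho(\sigma) \in UH \},
\end{equation}
where $H$ is the stabilizer of $D$ in $\Aut E[N]$. Put $K(x) \coloneqq K\Q(x)$. Lemma \ref{IMAGELEMMA} and (\ref{MODULIEQ}) immediately give the following.

\begin{lemma}
\label{ORBITLEMMA}
We have $[K(x):K(j)] = [\CC : U(H \cap \CC)]$. Moreover, $K \not\subset \Q(x)$ iff $H$ contains an antilinear automorphism.
\end{lemma}
\noindent
The next result is a special case of \cite[Prop. VI.3.2]{DR}. We include a direct proof.

\begin{lemma}
\label{DESCENTLEMMA}
The pair $x = (E,D)$ has a model over a number field $F$ iff $F \supset \Q(x)$.
\end{lemma}
\begin{proof}
The condition is clearly necessary, so suppose $F \supset \Q(x)$. Write $E$ as $Y^2 = X^3+aX+b$ with $a,b \in \Q(j)$. For $t \in \overline{\Q}^{\times}$, the map $\theta_t(X,Y) = (t^2X,t^3Y)$ takes $E$ isomorphically to
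\[ E_t: Y^2 = X^3 + t^4aX + t^6b. \]
The automorphisms of $E$ are the $\theta_{\zeta}$ with $\zeta \in \mu_w$. Those fixing $D$ correspond to a subgroup $\mu_k \subset \mu_w$. For $\sigma \in \gg_F$ there is $\zeta_{\sigma} \in \mu_w$, unique modulo $\mu_k$, with $\theta_{\zeta_{\sigma}}(\sigma D) = D$. By uniqueness, $\sigma \mapsto \zeta_{\sigma}^k$ is a continuous cocycle. By Hilbert's Theorem 90 it equals $\sigma \mapsto \sigma(t^k)/t^k$ for some $t \in \overline{\Q}^{\times}$.

Then $\sigma(t)/t \in \zeta_{\sigma}\mu_k \subset \mu_w$, so $t^w \in F$. Since $b = 0$ when $w = 4$ and $a = 0$ when $w = 6$, the curve $E_t$ is defined over $F$. Finally, $\sigma(\theta_t D) = \theta_t \theta_{\sigma(t)/t}(\sigma D) = \theta_t D$ for all $\sigma \in \gg_F$.
\end{proof}

\section{The CM point attached to a form}

\subsection{Forms}
By a \textbf{form} we mean a triple $[A,B,C]$ of integers with
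\[ A > 0, \qquad \gcd(A,B,C) = 1, \qquad B^2-4AC = \Delta. \]
Given a form, let $\tau = \frac{-B+\sqrt{\Delta}}{2A}$ and $j = j(\tau)$. Let $E$ be a model over $\Q(j)$ of $\C/(\Z+\Z\tau)$. The points $P = 1/N$ and $Q = \tau/N$ are a basis of $E[N]$. By (CM1) we have $\OO = \Z + \Z\omega$ with $\omega = A\tau$. Since $A\tau^2 = -B\tau-C$ and $\overline{\omega} = -B-\omega$, we have
\begin{equation}
\label{ACTIONEQ}
\omega P = AQ, \qquad \omega Q = -CP-BQ, \qquad \overline{\omega}P = -BP-AQ, \qquad \overline{\omega}Q = CP.
\end{equation}
To the form we attach
\[ x \coloneqq \left(E, \left(P,\tfrac{N}{M}Q\right)\right), \qquad x_0 \coloneqq (E,\langle P \rangle), \qquad d \coloneqq \gcd(A,N/M). \]
We say that the form is \textbf{$(M,N)$-ambiguous} if $M \leq 2$ and $Md \mid B$. The name is suggested by the classical ambiguous forms, those with $A \mid B$.

\begin{lemma}
\label{FORMLEMMA}
Let $F$ be a number field.
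\begin{enumerate}
\item Some $\OO$-CM elliptic curve $E'_{/F}$ has $\Z/M\Z \times \Z/N\Z \hookrightarrow E'(F)$ iff $F \supset \Q(x)$ for some form.
\item Some $\OO$-CM elliptic curve $E'_{/F}$ has an $F$-rational cyclic $N$-isogeny iff $F \supset \Q(x_0)$ for some form.
\end{enumerate}
\end{lemma}
\begin{proof}
The ``if'' statements follow from Lemma \ref{DESCENTLEMMA}. Conversely, given $E'$, choose a point $P'$ of order $N$ in the given subgroup or kernel. The group $\operatorname{SL}_2(\Z)$ is transitive on the elements of order $N$ in $(\Z/N\Z)^2$, so a period lattice of $E'$ has an oriented basis $\lambda_1,\lambda_2$ with $P' = \lambda_1/N$. Rescale so that this basis is $1,\tau$. By (CM1), $\tau$ comes from a form, and $P' = P$. In case b), this shows that $x_0$ has a model over $F$. In case a), the given subgroup contains $E'[M]$ and hence $\frac{N}{M}Q$, so $x$ has a model over $F$.
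\end{proof}

\subsection{The degree of the point}

\begin{thm}
\label{KEYTHM}
Let $[A,B,C]$ be a form.
\begin{enumerate}
\item If $(\Delta,M,N)$ is not exceptional, then
\[ [K(x):K(j)] = \frac{\varphi(N)\,\psi(N/d)}{w_N}. \]
\item We have $K \not\subset \Q(x)$ iff the form is $(M,N)$-ambiguous.
\end{enumerate}
\end{thm}
\begin{proof}
We apply Lemma \ref{ORBITLEMMA}. The stabilizer $H$ consists of the automorphisms $g$ of $E[N]$ with
\begin{equation}
\label{HEQ}
gP = P, \qquad gQ = sP+tQ, \qquad s \equiv 0, \ t \equiv 1 \pmod{M}.
\end{equation}
a) Put $L = N/d$, and let $u = \alpha + \beta\omega \in \CC$ with $\alpha,\beta \in \Z$. By (\ref{ACTIONEQ}),
\[ uP = \alpha P + \beta AQ, \qquad uQ = -\beta CP + (\alpha-\beta B)Q. \]
So $u \in H$ iff $N$ divides $\alpha-1$ and $\beta A$, and $M$ divides $\beta B$ and $\beta C$. Since $\gcd(A,B,C) = 1$, the conditions on $\beta$ say that $N \mid \beta A$ and $M \mid \beta$. Together these say that $N \mid \beta \gcd(A,N/M)$, that is, $L \mid \beta$. Hence
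\[ H \cap \CC = \{ \alpha+\beta\omega \in \CC : \alpha \equiv 1 \!\!\pmod{N}, \ L \mid \beta \}. \]
Let $\CC_L \coloneqq \{\alpha+\beta\omega \in \CC : L \mid \beta\}$. This is the preimage of $(\Z/L\Z)^{\times}$ under the surjection $\CC \ra (\OO/L\OO)^{\times}$, so by (\ref{CARTANEQ}) it has index $\psi(L)$ in $\CC$. It acts on $\langle P \rangle$ through the character $u \mapsto \alpha \in (\Z/N\Z)^{\times}$. This character has kernel $H \cap \CC$, and it is onto because $\CC_L$ contains the scalars. Therefore
\[ [\CC : H \cap \CC] = \varphi(N)\psi(L). \]
It remains to see that $U \cap H$ is trivial. Let $\zeta \neq 1$ be a unit of $\OO$ fixing $P$ and $\frac{N}{M}Q$. If $\zeta = -1$, then $N \leq 2$ and $\zeta$ is trivial in $U$. Otherwise $\zeta$ has order $3$, $4$ or $6$, and $MN$ divides $\deg(\zeta-1)$, which is respectively $3$, $2$ or $1$. So $N = 1$ or the triple is exceptional.

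\smallskip\noindent
b) An automorphism $g$ as in (\ref{HEQ}) is antilinear iff $g\omega P = \overline{\omega}gP$ and $g\omega Q = \overline{\omega}gQ$. By (\ref{ACTIONEQ}), these equations read
\[ AsP + AtQ = -BP-AQ, \qquad -(C+Bs)P - BtQ = (Ct-Bs)P - AsQ. \]
They are equivalent to
\[ As \equiv -B, \qquad A(t+1) \equiv B(t+1) \equiv C(t+1) \equiv 0 \pmod{N}, \]
and thus to $As \equiv -B$ and $t \equiv -1 \pmod{N}$. The value $t = -1$ makes $g$ invertible, and it is allowed by (\ref{HEQ}) iff $M \leq 2$. The congruence $As \equiv -B \pmod{N}$ has a solution with $M \mid s$ iff $\gcd(MA,N) = Md$ divides $B$.
\end{proof}
\noindent
The same computation detects rational isogenies.

\begin{cor}
\label{ISOGCOR}
Take $M = 1$, so that $d = \gcd(A,N)$.
\begin{enumerate}
\item Some $\OO$-CM elliptic curve over $K(\ff)$ has a $K(\ff)$-rational cyclic $N$-isogeny iff some form has $\psi(N/d) \leq w/2$.
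\item Some $\OO$-CM elliptic curve over $\Q(\ff)$ has a $\Q(\ff)$-rational cyclic $N$-isogeny iff some $(1,N)$-ambiguous form has $\psi(N/d) \leq w/2$.
\end{enumerate}
\end{cor}
\begin{proof}
Keep the notation of the last proof. The stabilizer of $\langle P \rangle$ is $H_0 = (\Z/N\Z)^{\times}H$, and $H_0 \cap \CC = \CC_L$. By Lemma \ref{ORBITLEMMA}, we have $K(x_0) = K(j)$ iff $\OO^{\times}$ maps onto the group $\CC/\CC_L$ of order $\psi(L)$. If $L > 1$ the kernel of this map is $\{\pm 1\}$, because any other unit generates the ring $\OO$ and so lies outside $\Z+L\OO$. Thus the map is onto iff $\psi(L) \leq w/2$, and this equivalence is trivially true for $L = 1$ as well.

Further, $\Q(x_0) = \Q(j)$ iff $K(x_0) = K(j)$ and $K \not\subset \Q(x_0)$. The group $H_0$ contains an antilinear automorphism iff $H$ does, that is, iff the form is $(1,N)$-ambiguous. Now apply Lemma \ref{FORMLEMMA}b).
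\end{proof}

\section{Degrees of CM points over $K(\ff)$}

\begin{lemma}
\label{DLEMMA}
Every form has $d \mid \delta$, and some form has $d = \delta$.
\end{lemma}
\begin{proof}
We have $d \mid N/M$ and $\Delta \equiv B^2 \pmod{4d}$, so $d \mid \delta$ by Lemma \ref{SQUARELEMMA}. Now choose $B$ with $B^2 \equiv \Delta \pmod{4\delta}$. Then $\left[\frac{B^2-\Delta}{4},B,1\right]$ is a form whose first coefficient is divisible by $\delta$, so it has $d = \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KTHM}]
Suppose the triple is not exceptional. A number field has extensions of every degree, so by Lemma \ref{FORMLEMMA}a) and Theorem \ref{KEYTHM}a) the degrees in question are the positive multiples of the integers $\varphi(N)\psi(N/d)/w_N$, as the form varies. By Lemmas \ref{DLEMMA} and \ref{PSILEMMA}, $T(\OO,M,N)$ is one of these integers and divides all the others.

For the exceptional triples every degree occurs: the point $(0,0)$ has order $2$ on $Y^2 = X^3+X$, and the point $(0,1)$ has order $3$ on $Y^2 = X^3+1$.
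\end{proof}

\begin{remark}
By (\ref{DELTAEQ}), the numerator $\varphi(N)\psi(N/\delta)$ is a product over the primes $\ell \mid N$. With $a = \ord_{\ell}(M)$ and $b = \ord_{\ell}(N)$, the factor at $\ell$ is
\[ \varphi(\ell^b)\,\psi\big(\ell^{\max(a,\,b-e_{\ell})}\big) = \begin{cases} \ell^{2b-2}(\ell^2-1) & \text{if } \leg{\Delta}{\ell} = -1, \\ \varphi(\ell^a)\varphi(\ell^b) & \text{if } \leg{\Delta}{\ell} = 1, \\ \ell^{\max(a+b-1,\,2b-e_{\ell}-1)}(\ell-1) & \text{if } \ell \mid \Delta. \end{cases} \]
Inserting the three values of $e_{\ell}$ in the last line gives the five cases of \cite[Thm. 4.1d)]{BCII}.
\end{remark}

\section{Ambiguous forms and Kwon's theorem}

\subsection{Ambiguous forms of least degree}

\begin{lemma}
\label{AMBIGLEMMA}
There is an $(M,N)$-ambiguous form with $\psi(N/d) = \psi(N/\delta)$ iff condition (i) or condition (ii) of Theorem \ref{QTHM} holds.
\end{lemma}
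\begin{proof}
Suppose that $[A,B,C]$ is such a form. Then $d$ divides $A$ and $B$, so $d \mid \Delta$. \\
$\bullet$ Suppose $d \neq \delta$. By Lemmas \ref{DLEMMA} and \ref{PSILEMMA}, $\delta = 2d$ and $\Delta$ is odd. Then $B$ is odd, hence so is $Md$, and (ii) holds. \\
$\bullet$ Suppose $d = \delta$. If $M = 1$ and $4 \nmid \delta$, then (ii) holds. Otherwise $M = 2$ or $4 \mid \delta$, so $4\delta \mid (M\delta)^2 \mid B^2$. Then $4\delta$ divides $B^2-4AC = \Delta$, and (i) holds.

\smallskip\noindent
For the converse we exhibit a form. By Lemma \ref{DLEMMA}, a form with $\delta \mid A$ has $d = \delta$. \\
$\bullet$ If (i) holds, take $\left[-\frac{\Delta}{4},0,1\right]$. \\
$\bullet$ Suppose that (ii) holds, (i) fails and $\Delta$ is even. The odd part of $\delta$ divides $\Delta$, so we must have $\delta \equiv 2 \pmod 4$ and $\Delta \equiv 4 \pmod 8$. Then $\delta^2-\Delta$ is divisible by $8$ and by $\delta/2$, hence by $4\delta$. Take $\left[\frac{\delta^2-\Delta}{4},\delta,1\right]$. \\
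$\bullet$ Suppose that (ii) holds and $\Delta$ is odd. Take $\left[-\Delta,-\Delta,\frac{1-\Delta}{4}\right]$. This is a form because $4C-A = 1$, and it is $(1,N)$-ambiguous because $A = B$. We have $d \mid \delta \mid \gcd(2\Delta,N) \mid 2d$, so $\delta = d$ or $\delta = 2d$. In the latter case $\Delta$ is an odd square modulo $8$, so $\psi(2) = 1$ and $e_2 = \infty$. Then $N/\delta$ is odd by (\ref{DELTAEQ}), and $\psi(N/d) = \psi(2)\psi(N/\delta) = \psi(N/\delta)$.
\end{proof}
\noindent
The conditions can be tested one prime at a time. Put
\[ r_2 \coloneqq \max(1,\ord_2(\Delta)-2), \qquad r_{\ell} \coloneqq \ord_{\ell}(\Delta) \ \text{ for odd } \ell. \]
Then ``(i) or (ii)'' holds iff $M \leq 2$ and, for every prime $\ell$,
\begin{equation}
\label{LOCALEQ}
\ord_{\ell}(\delta) \leq \begin{cases} \ord_2(\Delta)-2 & \text{if } \ell = M = 2, \\ r_{\ell} & \text{otherwise.} \end{cases}
\end{equation}

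\subsection{Rational cyclic isogenies}
Call the pairs $(\Delta,\ell) = (-4,2)$, $(-3,2)$ and $(-3,3)$ \textbf{special}. For these pairs $e_{\ell}$ is respectively $1$, $0$ and $1$, and in each case $e_{\ell} \leq r_{\ell}$ and $\psi(\ell) = w/2$. The next result recovers the values of $m_{\Q}$ and $m_K$ listed in \cite[\S 6]{BCII}, which go back to \cite{Kwon} and \cite{BCI}.

\begin{prop}
\label{ISOGPROP}
If $(\Delta,\ell)$ is special, then $m_{\Q} = m_K = e_{\ell}+1$. Otherwise $m_K = e_{\ell}$ and $m_{\Q} = \min(e_{\ell},r_{\ell})$.
\end{prop}
\begin{proof}
We apply Corollary \ref{ISOGCOR} with $N = \ell^k$, so that $\delta = \ell^{\min(k,e_{\ell})}$. By Lemmas \ref{DLEMMA} and \ref{PSILEMMA}, an isogeny exists over $K(\ff)$ iff $\psi(N/\delta) \leq w/2$. This holds for $k \leq e_{\ell}$. If $k > e_{\ell}$, then $\ell$ does not split in $K$, so $\psi(\ell) \geq \ell$, and $\psi(N/\delta) = \ell^{k-e_{\ell}-1}\psi(\ell)$. This is at most $w/2$ iff the pair is special and $k = e_{\ell}+1$. We have found $m_K$.

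Clearly $m_{\Q} \leq m_K$, so let $k \leq m_K$. If $\min(k,e_{\ell}) \leq r_{\ell}$, then by (\ref{LOCALEQ}) and Lemma \ref{AMBIGLEMMA} some $(1,N)$-ambiguous form has $\psi(N/d) = \psi(N/\delta) \leq w/2$. So an isogeny exists over $\Q(\ff)$. This settles the special pairs, and shows that $m_{\Q} \geq \min(e_{\ell},r_{\ell})$ for the others.

There remains the case of a pair that is not special, with $r_{\ell} < k \leq e_{\ell}$. By Lemma \ref{AMBIGLEMMA}, every $(1,N)$-ambiguous form has $\psi(N/d) > 1$. If $w = 2$, this excludes an isogeny over $\Q(\ff)$. If $w > 2$, then $\ell \geq 5$ or $(\Delta,\ell) = (-4,3)$, so $\psi(N/d) \geq \psi(\ell) \geq 4 > w/2$, and again there is none.
\end{proof}

\begin{remark}
Let $\Delta < -4$ and $M = 1$, and let $N$ be arbitrary. No prime dividing $N/\delta$ splits in $K$, so $\psi(N/\delta) = 1$ iff $\delta = N$. By Corollary \ref{ISOGCOR} and Lemma \ref{AMBIGLEMMA}, a cyclic $N$-isogeny exists over $K(\ff)$ iff $\Delta$ is a square modulo $4N$. One exists over $\Q(\ff)$ iff in addition (i) or (ii) holds with $\delta = N$. These are the classifications of \cite{BCI} and \cite{Kwon}.
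\end{remark}

\section{Least degrees of CM points over $\Q(\ff)$}

\subsection{Proof of Theorem \ref{QTHM}}
Write $T = T(\OO,M,N)$ and $T^{\circ} = T^{\circ}(\OO,M,N)$. For an exceptional triple, condition (ii) holds, and the two curves over $\Q$ in the proof of Theorem \ref{KTHM} show that $T^{\circ} = T = 1$.

Suppose the triple is not exceptional. By Lemma \ref{FORMLEMMA}a), $T^{\circ}$ is the minimum over all forms of $[\Q(x):\Q(j)]$. By Theorem \ref{KEYTHM},
\[ [\Q(x):\Q(j)] = T \cdot \frac{\psi(N/d)}{\psi(N/\delta)} \cdot \begin{cases} 1 & \text{if the form is $(M,N)$-ambiguous,} \\ 2 & \text{otherwise.} \end{cases} \]
By Lemmas \ref{DLEMMA} and \ref{PSILEMMA}, the middle factor is a positive integer and equals $1$ for some form. So $T^{\circ} \in \{T,2T\}$, and $T^{\circ} = T$ iff some $(M,N)$-ambiguous form has $\psi(N/d) = \psi(N/\delta)$. Lemma \ref{AMBIGLEMMA} completes the proof. \qed

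\subsection{Proof of Theorem \ref{ISOGTHM}}
By Theorem \ref{QTHM}, (\ref{DELTAEQ}) and (\ref{LOCALEQ}),
\begin{equation}
\label{ONEEQ}
T^{\circ}(\OO,1,\ell^b) = T(\OO,1,\ell^b) \iff \min(b,e_{\ell}) \leq r_{\ell}.
\end{equation}
If $e_{\ell} \leq r_{\ell}$, this holds for all $b$, and Proposition \ref{ISOGPROP} gives $m_{\Q} = m_K$. If $e_{\ell} > r_{\ell}$, then the pair is not special and $m_{\Q} = r_{\ell} < e_{\ell} = m_K$. In this case the condition in (\ref{ONEEQ}) says that $b \leq m_{\Q}$. Since $r_2 \geq 1$, the condition always holds when $\ell^b = 2$. Finally, if $\ell$ is odd and $m_K$ is finite, then $e_{\ell} = \ord_{\ell}(\Delta) = r_{\ell}$, so $m_{\Q} = m_K$. \qed

\subsection{Proof of Theorem \ref{LOCALTHM}}
In the same way, for $b \geq 1$ we have
\begin{equation}
\label{TWOEQ}
T^{\circ}(\OO,2,2^b) = T(\OO,2,2^b) \iff \min(b-1,e_2) \leq \ord_2(\Delta)-2.
\end{equation}
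Suppose $M \leq 2$. By (\ref{DELTAEQ}), the inequality (\ref{LOCALEQ}) is automatic for $\ell \nmid N$, and for $\ell = \ell_i$ it is the condition in (\ref{ONEEQ}) or (\ref{TWOEQ}) for the pair $(\ell_i^{a_i},\ell_i^{b_i})$. This proves the equivalence for $M \leq 2$. If $M \geq 3$, then $\ell_i^{a_i} \geq 3$ for some $i$, and both sides of the equivalence fail by Theorem \ref{QTHM}. The last assertion holds because for $M \geq 2$ only condition (i) is available. \qed

\subsection{An example}
\label{EXSECTION}
Using Proposition \ref{ISOGPROP}, one sees that (\ref{TWOEQ}) agrees with \cite[Thm. 8.5, Prop. 8.6]{BCII} unless $\Delta \equiv 12 \pmod{16}$, $\Delta < -4$ and $b \geq 2$. In that case $m_{\Q} = m_K = 1$, and \cite[Thm. 8.5e)]{BCII} asserts $T^{\circ} = T$, whereas (\ref{TWOEQ}) gives $T^{\circ} = 2T$. The argument given there finds a subfield of $F$ isomorphic to $\Q(2\ff)$ and takes it to be the $2$-torsion field of $E$. The two fields are isomorphic, but they need not be equal. We claim no priority for the corrected value, since \cite{Clark} and \cite{CS} have since determined the degrees of all CM points on these curves. The following check is independent of the rest of this paper.

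\begin{example}
Let $\Delta = -20$ and $(M,N) = (2,4)$. Then $\Q(\ff) = \Q(\sqrt5)$, $\delta = 2$ and $T = 2$. We show directly that no $\OO$-CM elliptic curve $E$ over a quartic field $F$ has $\Z/2\Z \times \Z/4\Z \hookrightarrow E(F)$.

Such a curve has an equation $Y^2 = X(X+a^2)(X+b^2)$ with $a,b \in F$. So its six Legendre parameters lie in $F$, and one of them is a square in $F$. After conjugating we may assume that
\[ j(E) = j(\sqrt{-5}) = 632000+282880\sqrt5. \]
Put $\epsilon = \sqrt5-2$ and $\lambda = \frac12-\sqrt{\epsilon}$. Then $\lambda(1-\lambda) = (\epsilon/2)^2$, and
\[ 256 \, \frac{(1-\lambda(1-\lambda))^3}{\lambda^2(1-\lambda)^2} = \frac{64(4-\epsilon^2)^3}{\epsilon^4} = j(E). \]
So $\lambda$ is a Legendre parameter of $E$, and $F$ is the real quartic field $\Q(\sqrt{\epsilon})$. Modulo squares in $F$, each of the six parameters equals $\lambda$ or $-1$. Hence $\lambda$ and $1-\lambda$ are squares in $F$, and so is $(\sqrt{\lambda}+\sqrt{1-\lambda})^2 = 1+\epsilon$. It follows that $1+\epsilon$ or $\epsilon(1+\epsilon)$ is a square in $\Q(\sqrt5)$. But $1+\epsilon$ has norm $-4$, and $\epsilon(1+\epsilon) = 2\big(\frac{3-\sqrt5}{2}\big)^2$, so neither is a square.
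\end{example}

\end{document}
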